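# Least convex solutions and lamination hulls: two explicit formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu, Amini Khorasgani, Maji and Nguyen proved that the least solution of a finite system of inequalities between convex sets has a finite expression in the parameters. They deduced that certain lamination hulls of finite sets are semi-algebraic. We give short proofs of both theorems, including their algorithmic parts, by writing down the answers. The least solution is given by linear balance equations and an ordering condition. The lamination hull is the multilinear Minkowski interpolation of its fibres over a grid.

## 1. Known results and what is new

Let $V$ be a finite-dimensional real vector space. As in [1], algorithms use arithmetic operations and comparisons on real numbers.

### Systems of inequalities

Let $\Omega=\Omega_v\sqcup\Omega_p$ be a finite set of *variables* and *parameters*. We identify each symbol with its basis vector in $\mathbb R^\Omega$. Let $\Delta$ be the simplex of probability vectors, and let $\Delta_p=\Delta\cap\mathbb R^{\Omega_p}$. For a family $A=(A_\omega)$ of subsets of $V$ and a vector $a\ge0$, put
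$$a[A]=\sum_{\omega:\ a_\omega>0}a_\omega A_\omega .$$
This is a Minkowski sum. It is $\{0\}$ if $a=0$, and it is empty if one of its summands is empty.

The *positive join* of $B,B'\subseteq V$ is
$$B\star B'=\{cx+(1-c)x' : x\in B,\ x'\in B',\ 0<c<1\}.$$
A *monomial* is a formal expression $M=E_1\star\dots\star E_s$ with $s\ge1$ and $E_l\in\Delta$. Its value is
$$M[A]=E_1[A]\star\dots\star E_s[A]=\bigcup_{c_l>0,\ \sum c_l=1}\ \sum_l c_l\,E_l[A].$$
A symbol *occurs* in $M$ if it has a positive coefficient in some $E_l$. A *polynomial* is a finite, possibly empty, union of monomials.

A *system* is a finite set of *rules* $X\supseteq M$, where $M$ is a monomial and $X$ is a variable, called the *head* of the rule. An inequality $X\supseteq\varphi$ with $\varphi$ a polynomial, as in [1], amounts to one rule for each monomial of $\varphi$. Given arbitrary parameter sets $P=(P_\omega)_{\omega\in\Omega_p}$, a *solution* assigns convex, possibly empty, sets to the variables so that all rules hold.

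An *open polytope* is the relative interior of a polytope. A *hemihedron* is a convex set that is a finite union of open polytopes.

**Theorem A** ([1, Theorems 1 and 3, Corollary 1]). *Every system has a least solution for every $P$, and the following hold.*

1. *From the system alone one can compute polynomials $\varphi_X$ in the parameters such that, for every $P$, the least solution is $X\mapsto\operatorname{conv}\varphi_X[P]$.*
2. *Let $\mathcal B$ be a family of subsets of $V$ that contains $\emptyset$ and is closed under finite unions, nonnegative dilations, Minkowski sums, positive joins and convex hulls. If all $P_\omega$ lie in $\mathcal B$, so do the sets of the least solution. If these operations are effective, the least solution is computable.*
3. *If each $P_\omega$ is a finite union of hemihedra, the least solution consists of hemihedra, and quantifier-free semi-linear descriptions of them are computable.*

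### Lamination hulls

Let $V=U\oplus W_1\oplus\dots\oplus W_k$ with $k\ge1$ and $\dim W_i=1$, and let $\Lambda=\bigcup_i(U+W_i)$. Starting from $S\subseteq V$, repeatedly adjoin all segments $[x,y]$ whose endpoints are already present and satisfy $x-y\in\Lambda$. The union of all finite stages is the *lamination hull* $G_\Lambda^{(\infty)}(S)$.

**Theorem B** ([1, Theorem 2]). *If $S$ is finite, then $G_\Lambda^{(\infty)}(S)$ is semi-algebraic, and a quantifier-free description of it is computable from $S$.*

### Previous proofs

Parts of these results were announced in [2]. The only complete proofs I know are in [1], which also corrects the announcement.

There, Theorem A is proved by eliminating the variables one at a time. This requires a calculus of substitution modulo convex hulls, together with rearrangement, cancellation and substitution lemmas. Theorem B is proved by bringing derivation trees into a normal form adapted to a grid. This requires two tree-surgery lemmas and an induction on height, followed by real quantifier elimination.

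For the related hulls defined by directionally convex functions, semi-algebraicity was known for separate convexity [5] and for triangular $2\times2$ matrices [6]. Those hulls are closed, whereas lamination hulls need not be.

### What is new

We prove Theorems A and B through two explicit formulas, Theorems 1 and 2 below. Each is verified by checking two inclusions. The proofs need no substitution calculus, no induction on variables, no trees and no real quantifier elimination. The formulas also give two refinements:

- For a system of $N$ rules, each $\varphi_X$ needs at most $2^N$ monomials.
- The lamination hull is described by sign conditions on polynomials $\ell(u)+m(w_1,\dots,w_k)$, where $\ell$ is linear on $U$ and $m$ has degree at most one in each coordinate $w_i$ of $W_i$.

Apart from the basic properties of convex sets and polytopes, we use only two textbook facts.

- Fourier–Motzkin elimination computes projections of semi-linear sets.
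- Taking the relative interior of a convex set commutes with linear maps. It also commutes with intersection by an affine subspace that meets the relative interior [7, Theorem 6.6 and Corollary 6.5.1].

In particular, an open polytope is the set of strictly positive convex combinations of its vertices.

### Sources of the ideas

Theorem 1 is modelled on the reachability criterion of Fraca and Haddad for continuous Petri nets [4]. That criterion combines a linear equation with forward and backward firing conditions. Our ordering condition corresponds to their backward condition, and the small backward steps in our proof come from that theory. We do not use their theorem. Similar balance equations are standard for Markov decision processes [3].

Multilinear interpolation on a grid was used for separately convex functions by Matoušek and Plecháč [5]. We apply it to set-valued functions. The grid system in Section 4 and the homogenization in the last proof are, up to presentation, those of [1].

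## 2. A formula for the least solution

### Three observations

If $K$ is convex or empty and $s,t>0$, then $sK+tK=(s+t)K$. So for a family $A$ of convex sets,
$$(sa+tb)[A]=s\,a[A]+t\,b[A]\qquad(a,b\ge0,\ s,t>0).\tag{1}$$

For $L\subseteq\Delta$ write $L[A]=\bigcup_{\lambda\in L}\lambda[A]$. For $M=E_1\star\dots\star E_s$, let $M^\circ\subseteq\Delta$ be the set of strictly positive convex combinations of the $E_l$. The support of each $\lambda\in M^\circ$ is exactly the set of symbols occurring in $M$. For a family $A$ of convex sets, (1) gives
$$M[A]=M^\circ[A].\tag{2}$$

Finally, convex hulls commute with dilations and Minkowski sums. So for an arbitrary family $A$,
$$M[A]\subseteq M[\operatorname{conv}A]\subseteq\operatorname{conv}M[A],\tag{3}$$
where $\operatorname{conv}A=(\operatorname{conv}A_\omega)$.

### The formula

For a rule $r$ with head $h_r$ and monomial $M_r=E_1\star\dots\star E_s$, define the cone
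$$C_r=\{t(\lambda-h_r):t>0,\ \lambda\in M_r^\circ\}=\Big\{\sum_l t_l(E_l-h_r):\text{all }t_l>0\Big\}.$$
Its vectors move mass from the head of the rule to its right-hand side. For a set $R$ of rules let $C_R=\sum_{r\in R}C_r$. Since $C_r+C_r=C_r$, we have $C_R+C_{R'}=C_{R\cup R'}$.

Call $R$ **grounded** if its rules can be listed so that, for each $r\in R$, every variable occurring in $M_r$ is the head of a rule listed before $r$. A union of grounded sets is grounded: concatenate the lists and keep only the first occurrence of each rule.

For a variable $X$, put
$$Q(X,R)=(X+C_R)\cap\Delta_p,\qquad L_X=\bigcup_{R\text{ grounded}}Q(X,R).$$

**Theorem 1.** *For every $P$, the assignment $X\mapsto L_X[\operatorname{conv}P]$ is the least solution.*

**Proof.** By (3), replacing $P$ by $\operatorname{conv}P$ does not change the solutions. So assume that all $P_\omega$ are convex. We extend every assignment of the variables to $\Omega$ by using $P$ on the parameters. Put $A^*_X=L_X[P]$.

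**Step 1: $A^*$ is a solution.** A strict convex combination of a point of $Q(X,R)$ and a point of $Q(X,R')$ lies in $Q(X,R\cup R')$. Hence $L_X$ is convex, and by (1) so is $A^*_X$.

Let $r$ be a rule with head $X$, and let $x\in M_r[A^*]$. By (2), $x\in\lambda[A^*]$ for some $\lambda\in M_r^\circ$. Let $Y$ range over the variables occurring in $M_r$. By the definition of $A^*_Y$ and by (1), there are grounded sets $R_Y$ and vectors $\mu^Y\in Q(Y,R_Y)$ such that
$$x\in\mu[P],\qquad\text{where}\quad\mu=\lambda+\sum_Y\lambda_Y(\mu^Y-Y)\in\Delta_p .$$
Then
$$\mu-X=(\lambda-X)+\sum_Y\lambda_Y(\mu^Y-Y)\in C_R,\qquad\text{where}\quad R=\{r\}\cup\bigcup_YR_Y .$$
Each $R_Y$ contains a rule with head $Y$, because $\mu^Y-Y$ has a negative $Y$-coordinate. So $R$ is grounded: list $\bigcup_Y R_Y$ first, and append $r$ if it is not already there. Thus $\mu\in L_X$ and $x\in A^*_X$.

**Step 2: every solution $A$ contains $A^*$.** Let $\mu\in Q(X,R)$ with $R$ grounded. We must show that $A_X\supseteq\mu[P]$. Write
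$$\mu=X+\sum_{r\in R}t_rd_r,\qquad t_r>0,\quad d_r=\lambda^r-h_r,\quad\lambda^r\in M_r^\circ .$$
Since $A_{h_r}\supseteq\lambda^r[A]$, identity (1) gives
$$(c+\delta h_r)[A]\supseteq(c+\delta\lambda^r)[A]\qquad(c\in\mathbb R^\Omega_{\ge0},\ \delta>0).\tag{4}$$
Start with $a=X$ and $b=\mu$. We modify the vectors $a,b\ge0$ and the numbers $t_r\ge0$, always preserving
$$b=a+\sum_{r\in R}t_rd_r,\qquad A_X\supseteq a[A],\qquad b[A]\supseteq\mu[P].\tag{5}$$
It suffices to make all $t_r$ zero, for then $a=b$.

*First make $b$ positive on every head.* Initially $b$ is positive on every parameter occurring in $R$, since no $d_r$ has a negative parameter coordinate. Go once through $R$ in grounded order. When we reach $r$, the vector $b$ is also positive on all earlier heads, and therefore on the support of $\lambda^r$. Choose $0<\delta<t_r$ so small that $c=b-\delta\lambda^r$ is nonnegative and has the same support as $b$. Replace $b$ by $c+\delta h_r$ and $t_r$ by $t_r-\delta$. This adds $h_r$ to the support of $b$, and by (4) it preserves (5).

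From now on $b$ is fixed. Let $\varepsilon=\min_{r\in R}b_{h_r}>0$.

*Then move $a$ greedily to $b$.* Suppose that $J=\{h_r:t_r>0\}$ is nonempty. Whenever $t_r>0$, the coordinates of $d_r$ in $J$ have sum at most $0$, because $h_r\in J$ and $\lambda^r$ is a probability vector. So (5) gives
$$\sum_{Y\in J}a_Y\ge\sum_{Y\in J}b_Y .$$
Hence some rule $r$ with $t_r>0$ has $a_{h_r}\ge b_{h_r}\ge\varepsilon$. Put $\delta=\min(t_r,\varepsilon)$, and replace $a$ by $a+\delta d_r$ and $t_r$ by $t_r-\delta$. By (4) with $c=a-\delta h_r\ge0$, this preserves (5).

Each such step either makes some $t_r$ zero or lowers it by $\varepsilon$. So all $t_r$ vanish after finitely many steps. ∎

## 3. Proof of Theorem A

Theorem 1 shows that the least solution exists.

**Part 1.** The cone $C_R$ is a linear image of an open orthant, so it is the relative interior of the polyhedral cone $\overline{C_R}$. Every vector in $X+\overline{C_R}$ has coordinate sum $1$ and nonnegative parameter coordinates. For these vectors, lying in $\Delta_p$ is therefore the same as lying in the subspace $\mathbb R^{\Omega_p}$. It follows that $Q(X,R)$, if nonempty, is the relative interior of the polytope $(X+\overline{C_R})\cap\Delta_p$. Thus $Q(X,R)=M^\circ$, where $M$ is the monomial whose factors are the vertices of that polytope.

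Let $\varphi_X$ be the union of these monomials over all grounded $R$ with $Q(X,R)\neq\emptyset$. For a system of $N$ rules there are at most $2^N$ of them. They are computed from the system alone, by enumerating the grounded sets and applying Fourier–Motzkin elimination and vertex enumeration.

By Theorem 1 and (2), the least solution is $\varphi_X[\operatorname{conv}P]$. This set is convex, and by (3) it lies between $\varphi_X[P]$ and $\operatorname{conv}\varphi_X[P]$. So it equals $\operatorname{conv}\varphi_X[P]$.

**Part 2.** The computable expression $\operatorname{conv}\varphi_X[P]$ uses only the listed operations.

**Part 3.** Suppose first that all parameters are singletons, $P_\omega=\{p_\omega\}$. Then $L_X[P]$ is the image of the hemihedron $L_X$ under the linear map $\mu\mapsto\sum_\omega\mu_\omega p_\omega$. So it is a hemihedron, and Fourier–Motzkin elimination gives a semi-linear description.

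In general, write each $P_\omega$ as a finite union of open polytopes. Given a semi-linear description, this is done by splitting $P_\omega$ according to the signs of the affine functions that appear in it. Turn $\omega$ into a variable. For each of its open polytopes add the rule $\omega\supseteq v_1\star\dots\star v_s$, where the vertices $v_l$ are new singleton parameters. The new rules say exactly that $\omega$ contains $P_\omega$. Since evaluation is monotone, the least solution is unchanged on the old variables, and the singleton case applies. ∎

**Example.** The running example of [1] has the four rules
$$X_1\supseteq P_1,\qquad X_2\supseteq P_2,\qquad X_1\supseteq X_1\star\tfrac{X_2+P_3}2,\qquad X_2\supseteq X_2\star\tfrac{X_1+P_4}2 .$$
For $Q(X_1,R)$, the variable coordinates vanish when $t_1+t_3=1+t_4/2$ and $t_2+t_4=t_3/2$, where $t\ge0$ has support $R$. The grounded sets for which these equations are solvable are $\{1\}$, $\{1,2,3\}$ and $\{1,2,3,4\}$. They give
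$$\varphi_{X_1}=P_1\ \cup\ \Big(P_1\star\tfrac{P_2+P_3}2\Big)\ \cup\ \Big(P_1\star\tfrac{P_2+P_3}2\star\tfrac{2P_3+P_4}3\Big),$$
in agreement with [1]. The equations are also solvable for $R=\{3,4\}$, giving $(2P_3+P_4)/3$. This set is not grounded, and that vertex is missing from $L_{X_1}$.

## 4. A formula for the lamination hull

Identify $V$ with $\mathbb R^k\times U$, so that the $W_i$ are the coordinate axes of $\mathbb R^k$. For $Z\subseteq V$, write $Z(w)=\{u:(w,u)\in Z\}$ for the fibre over $w$.

Call $Z$ *$\Lambda$-convex* if its part over each axis-parallel line of $\mathbb R^k$ is convex. Two points differ by an element of $\Lambda$ exactly when they lie over a common such line. Since the stages of the hull increase, $H=G^{(\infty)}_\Lambda(S)$ is the smallest $\Lambda$-convex set containing $S$. We assume that $S$ is finite and nonempty, the empty case being trivial.

**Interpolation weights.** Let $\Gamma_i=\{w_i:(w,u)\in S\}$. Define the grid $\Gamma=\prod_i\Gamma_i$ and the box $D=\prod_i\operatorname{conv}\Gamma_i$.

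For $t\in\operatorname{conv}\Gamma_i$, let $\beta_i(t)$ be the following probability vector on $\Gamma_i$. If $t\in\Gamma_i$, it is the point mass at $t$. Otherwise it is supported on the two neighbours of $t$ in $\Gamma_i$ and has mean $t$. For $w\in D$, define a probability vector on $\Gamma$ by
$$\beta(w)=\beta_1(w_1)\otimes\dots\otimes\beta_k(w_k).$$

**The grid system.** Consider the following conditions on a family $F=(F_g)_{g\in\Gamma}$ of convex subsets of $U$.

- (i) $u\in F_g$ whenever $(g,u)\in S$.
- (ii) $F_g\supseteq\lambda[F]$ whenever $\lambda$ is a probability vector on $\Gamma$ that has barycentre $g$ and is supported on an axis-parallel line through $g$.

For a fixed $g$ and a fixed line, the vectors $\lambda$ in (ii) form a polytope. By (1) and the convexity of $F_g$, it suffices to impose (ii) at its vertices. So (i) and (ii) form a finite system with singleton parameters. From now on $F$ denotes its least solution. By Theorem A, the $F_g$ are computable hemihedra.

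**Theorem 2.** $H=\{(w,u):w\in D,\ u\in\beta(w)[F]\}$.

**Proof.** Call the right-hand side $Z$. Then $Z(g)=F_g$ for $g\in\Gamma$.

Since $\beta$ is a product, the interpolation can be done in stages. Split the coordinates into any two groups, $w=(x,y)\in D$. Then
$$Z(x,y)=\sum_jc_j\,Z(x,y^j),\tag{6}$$
where the $y^j$ are the grid points used to interpolate $y$, and the $c_j>0$ are their weights. Neither the $y^j$ nor the $c_j$ depend on $x$.

**$Z\subseteq H$.** The fibres $H(g)$, $g\in\Gamma$, are convex and satisfy (i) and (ii), because $H$ is $\Lambda$-convex and contains $S$. Hence $F_g\subseteq H(g)$.

Now induct on the number of indices $i$ with $w_i\notin\Gamma_i$. For such an $i$, apply (6) with $y=w_i$. It shows that each point of $Z$ over $w$ lies between two points of $Z$ over the same axis-parallel line, each with one fewer non-grid coordinate. These two points lie in $H$ by induction, and so does the segment between them.

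**$H\subseteq Z$.** By (i), $S\subseteq Z$, so it suffices to show that $Z$ is $\Lambda$-convex. By symmetry we treat lines in the first direction. Fix $y\in\prod_{i\ge2}\operatorname{conv}\Gamma_i$. We show that
$$Z_y=\{(t,u):u\in Z(t,y)\}\subseteq\mathbb R\times U$$
is convex.

*Suppose first that $y$ is a grid point.* Let
$$K=\operatorname{conv}\bigcup_{a\in\Gamma_1}\{a\}\times F_{(a,y)} .$$
By definition $Z_y\subseteq K$. For the converse, take $(t,u)\in K$ and write it as a convex combination of points of this union.

- If $t\in\Gamma_1$, collect the terms lying in the same fibre. This gives $u\in\lambda[F]$ for some $\lambda$ as in (ii) with barycentre $(t,y)$. So $u\in F_{(t,y)}$.
- Otherwise $a<t<a'$ for consecutive $a,a'\in\Gamma_1$. Collect the terms over $(-\infty,a]$ into one point, and those over $[a',\infty)$ into another. The segment between these two points lies in $K$, contains $(t,u)$, and has a point over $a$ and a point over $a'$. By the previous case, the latter points lie in $\{a\}\times F_{(a,y)}$ and $\{a'\}\times F_{(a',y)}$. Since $(t,u)$ lies between them, $(t,u)\in Z_y$.

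Thus $Z_y=K$ is convex.

*Now let $y$ be arbitrary.* By (6), two points of $Z_y$ can be written as $(t,\sum_jc_ju_j)$ and $(t',\sum_jc_ju'_j)$, with the same weights $c_j$ and with $(t,u_j),(t',u'_j)\in Z_{y^j}$. Each $Z_{y^j}$ is convex, so for $0\le\theta\le1$,
$$\sum_jc_j\big(\theta u_j+(1-\theta)u_j'\big)\in\sum_jc_j\,Z\big(\theta t+(1-\theta)t',\,y^j\big)=Z\big(\theta t+(1-\theta)t',\,y\big).$$
Hence $Z_y$ is convex. ∎

## 5. Proof of Theorem B

For $g\in\Gamma$ let
$$\widehat F_g=\{(0,0)\}\cup\{(s,sx):s>0,\ x\in F_g\}.$$
The set $F_g$ is a computable finite union of open polytopes. One with vertices $v_l$ contributes the set $\{\sum_ls_l(1,v_l):\text{all }s_l>0\}$ to $\widehat F_g$. So $\widehat F_g$ is semi-linear, with a computable description.

For $c\in\mathbb R^\Gamma_{\ge0}$, we have $u\in c[F]$ if and only if there are vectors $u_g$ with $u=\sum_gu_g$ and $(c_g,u_g)\in\widehat F_g$ for all $g$. Fourier–Motzkin elimination turns this condition into a quantifier-free formula $\Phi(c,u)$ whose atoms are affine in $(c,u)$. By Theorem 2,
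$$(w,u)\in H\iff w\in D\ \text{ and }\ \Phi(\beta(w),u).$$

Split $D$ into finitely many cells, on each of which every $w_i$ either equals a given point of $\Gamma_i$ or lies strictly between two given consecutive points. On each cell, the coordinates of $\beta(w)$ are explicit polynomials of degree at most one in each $w_i$. Substitute them into $\Phi$ and take the union over the cells. The result is a quantifier-free description of $H$ by sign conditions on polynomials $\ell(u)+m(w)$, with $\ell$ linear and $m$ of degree at most one in each $w_i$. ∎

The hypothesis $\dim W_i=1$ is the same as in [1]. We do not address the case $\dim W_i>1$, which is left open there.
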